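# Sharp, curvature-stable and local forms of Wilson's theorems on the six-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that no almost complex structure $J$ on the round $S^6$ satisfies $\nabla_{JX}J=J\nabla_XJ$ identically, and that none satisfies $[\nabla_XJ,\nabla_{JX}J]=0$ identically. We show that the first identity fails by at least $4$ in norm at some unit vector, and that this constant is optimal. The bound is a special case of an inequality valid for every metric, which yields non-existence theorems for non-orthogonal $J$ on $4/7$-pinched spheres. We also show that the second identity fails on every nonempty open subset of the round sphere.

## 1. Introduction

All objects are smooth. An almost complex structure $J$ is not assumed orthogonal or integrable. Given a metric $g$ with Levi-Civita connection $\nabla$, put
$$m_X=\nabla_{JX}J-J\nabla_XJ .$$
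Following Wilson [W], call $J$ *strongly integrable* if $m\equiv0$. The Nijenhuis tensor is
$$N(X,Y)=[X,Y]+J[JX,Y]+J[X,JY]-[JX,JY]=m_YX-m_XY,$$
so strong integrability implies integrability. For orthogonal $J$ the two are equivalent [W, §2].

### Previous results

Blanchard [Bl] and LeBrun [L] proved that the round $S^6$ has no orthogonal complex structure. Bor and Hernández-Lamoneda [BH] extended this to metrics whose curvature operator is positive with $5\lambda_{\max}<7\lambda_{\min}$. More generally, an orthogonal complex structure on $S^6$ cannot have positive $*$-Ricci curvature; see [SV, T, LY, Kr] for criteria of this kind. Tang and Yan [TY] proved that every orthogonal almost complex structure on the unit $S^6$ has $|N|^2\ge 64/5$ somewhere, where $|N|^2=\sum_{a,b}|N(e_a,e_b)|^2$.

Without assuming orthogonality, Wilson proved two theorems for the round $S^6$.

* **(W1)** No $J$ is strongly integrable [W, Cor. 5.4].
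* **(W2)** No $J$ satisfies $[\nabla_XJ,\nabla_{JX}J]=0$ for all $X$ at all points [W, Cor. 4.5].

He also gave refinements. The refinement of (W1) compares $m$ with $\nabla J$ for integrable $J$. The refinement of (W2) is a trace inequality at some point. All of these rest on $H^2(S^6)=0$.

Complex structures on $S^6$ were constructed in 2026 by Alpöge and Claude; see Engel [E]. Any Hermitian metric for such a structure has $m\equiv0$. Hence an extension of (W1) must restrict the metric. We use that construction nowhere else.

### New results

For endomorphisms, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ is the operator norm. Let $K_-$ and $K_+$ be the least and greatest sectional curvatures at a point. The function
$$s=\tfrac12\|J+J^*\|$$
vanishes exactly where $J$ is orthogonal.

**Theorem A.** *For every metric $g$ and every almost complex structure $J$ on $S^6$, there is a unit tangent vector $X$ at some point such that*
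$$|m_X|^2\ \ge\ \tfrac{16}{3}\bigl(7K_--4K_+-5(K_+-K_-)\,s\bigr).$$
*In particular, on the unit round sphere every almost complex structure satisfies*
$$\max_{|X|=1}\,|\nabla_{JX}J-J\nabla_XJ|\ \ge\ 4 .$$
*The constant $4$ is optimal: the octonionic structure has $|m_X|=4$ for every unit $X$.*

This is a sharp form of (W1). It also improves the Tang–Yan constant $64/5$.

**Corollary.** *Every orthogonal almost complex structure on the unit $S^6$ has $|N|^2\ge32$ somewhere.*

**Theorem B.** *Let $g$ be a metric on $S^6$ with $7K_->4K_+$ everywhere. Then $J$ is not strongly integrable if either*

1. *$J+J^*$ is invertible at one point at least, or*
2. *$5(K_+-K_-)\,s<7K_--4K_+$ everywhere.*

Condition 1 imposes no bound on $J$, and it holds for a generic value of $J$ at a single point. Condition 2 holds for all $J$ when $g$ is round, and for all orthogonal $J$ when $g$ is as in the theorem.

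**Theorem C.** *Let $(M,g)$ be a nonempty Riemannian six-manifold, not necessarily complete, with an almost complex structure $J$. Assume that either*

1. *$g$ has constant nonzero curvature, or*
2. *$J$ is orthogonal and $4K_->K_+$ everywhere.*

*Then the set of points at which $[\nabla_XJ,\nabla_{JX}J]\ne0$ for some $X$ is open and dense.*

Thus (W2) holds on every open subset of $S^6$, and in hyperbolic space as well. Flat $\mathbb C^3$ shows that "nonzero" is needed. The Fubini–Study $\mathbb{CP}^3$ shows that the pinching constant $1/4$ is optimal.

**Scope.** I claim no novelty for the orthogonal case of Theorem B. It follows from the $*$-Ricci criterion and Berger's inequalities, and the constant $4/7$ occurs in Reznikov's work on twistor spaces [R]. (For that case, Wan [Wa] attributes a quarter-pinched statement to Liu and Yang. The corollary on $S^6$ stated in [LY] concerns a small neighbourhood of the round metric.) For non-round metrics, Theorem B leaves open the case where $\det(J+J^*)\equiv0$ and condition 2 fails somewhere.

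**Method.** As in [BH, SV], we use the first Chern form of an orthogonal almost complex structure. The new step is to take the orthogonal polar factor of $J$, while measuring type and positivity with respect to $J$ itself. Theorem C is independent of this and rests on an algebraic normal form.

**Conventions.** We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)W,Z)$. Tensors are extended complex multilinearly. Types of forms always refer to $J$, and $\theta'$, $\theta''$ are the $(1,0)$- and $(0,1)$-parts of a complex $1$-form $\theta$. Then
$$i\,\theta\wedge\bar\theta\,(X,JX)=2|\theta'(X)|^2-2|\theta''(X)|^2. \tag{1}$$
We use Berger's inequalities (see [Ka]): for orthonormal $x,y,z,w$,
$$|R(x,y,x,z)|\le\tfrac12(K_+-K_-),\qquad |R(x,y,z,w)|\le\tfrac23(K_+-K_-). \tag{2}$$

## 2. The Chern form of the polar factor

Write $J=IP$, with $I$ orthogonal and $P=(J^*J)^{1/2}$. Both factors are smooth. Uniqueness of the polar decomposition, applied to $J=-J^{-1}$, gives $I^2=-1$ and $IP=P^{-1}I$. So each tangent space has an orthonormal basis $e_j$, $f_j=Ie_j$ $(j=1,2,3)$ with
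$$Je_j=\lambda_jf_j,\qquad Jf_j=-\lambda_j^{-1}e_j,\qquad \lambda_j\ge1. \tag{3}$$
The eigenvalues of $J+J^*$ are $\pm(\lambda_j-\lambda_j^{-1})$. Define
$$G(X,Y)=g(PX,Y),\qquad \omega(X,Y)=g(IX,Y),\qquad \sigma(X,Y)=\sum_jR(X,Y,e_j,f_j).$$
Both $G$ and $\omega$ are $J$-invariant, and $\omega(X,JY)=G(X,Y)$. The form $\sigma$ may be computed in any orthonormal basis of the form $e_j,Ie_j$.

Take a smooth local orthonormal frame $e_j$, $f_j=Ie_j$, not necessarily satisfying (3). Let $Z$ be the row of vectors $Z_j=(e_j+if_j)/\sqrt2$. Then
$$\nabla Z=Z\kappa+\bar Z\beta,$$
where $\kappa$ is a skew-Hermitian and $\beta$ a skew-symmetric matrix of $1$-forms. A change of frame alters $\operatorname{tr}\kappa$ by a closed form. Hence
$$\rho=-i\,d\operatorname{tr}\kappa$$
is a globally defined closed real $2$-form. The curvature block $d\kappa+\kappa\wedge\kappa+\bar\beta\wedge\beta$ has trace $\sum_j g(R(\cdot,\cdot)Z_j,\bar Z_j)=i\sigma$. Therefore
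$$\rho=\sigma+i\sum_{j,k}\beta_{jk}\wedge\bar\beta_{jk}. \tag{4}$$

The $(-i)$-eigenspace of $J$ is spanned by a row
$$V=Z+\bar Z\mu .$$
Indeed, where the frame satisfies (3), this holds with $\mu=\operatorname{diag}(\mu_j)$ and $\mu_j=(1-\lambda_j)/(1+\lambda_j)$. A unitary change $Z\mapsto Zh$ replaces $\mu$ by $h^T\mu h$. So $\mu$ is always a smooth symmetric matrix, and it is invertible exactly where $J+J^*$ is.

Differentiation gives $\nabla V=V(\kappa+\bar\beta\mu)+\bar Z\Theta$, where
$$\Theta=(d\mu+\bar\kappa\mu-\mu\kappa)+\theta,\qquad \theta=\beta-\mu\bar\beta\mu. \tag{5}$$
The term in parentheses is symmetric and $\theta$ is skew-symmetric. Since $JV=-iV$, we have $(\nabla_XJ)V=-(i+J)\bar Z\,\Theta(X)$. Hence
$$m_XV=2i\,(i+J)\bar Z\,\Theta''(X). \tag{6}$$
The map $i+J$ is injective on the span of $\bar Z$. So $m=0$ if and only if $\Theta''=0$.

Now fix a point, and choose the frame to satisfy (3) at that point. There $\theta_{jk}=\beta_{jk}-\mu_j\mu_k\bar\beta_{jk}$, so
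$$\theta_{jk}\wedge\bar\theta_{jk}=(1-\mu_j^2\mu_k^2)\,\beta_{jk}\wedge\bar\beta_{jk}.$$
Substituting into (4) gives the basic identity
$$\rho=\sigma+\sum_{j,k}\frac{i\,\theta_{jk}\wedge\bar\theta_{jk}}{1-\mu_j^2\mu_k^2}. \tag{7}$$

## 3. Proof of Theorem A and the Corollary

The next two lemmas are pointwise.

**Lemma 1.** *Let $C=\max_{|Y|=1}|m_Y|$ at the given point. Then*
$$\rho(X,JX)\ge\sigma(X,JX)-\tfrac1{16}C^2\,G(X,X).$$

*Proof.* Write $|\cdot|_G$ for the Hilbert–Schmidt norm defined by $G$.

*Step 1: an estimate in the metric $G$.* The vectors $\tilde e_j=\lambda_j^{-1/2}e_j$ and $\tilde f_j=J\tilde e_j=\lambda_j^{1/2}f_j$ are $G$-orthonormal, and
$$U_j:=\frac{V_j}{\sqrt{1-\mu_j^2}}=\frac{\tilde e_j+i\tilde f_j}{\sqrt2}.$$
Since $\bar Z=(\bar V-V\mu)(1-\mu^2)^{-1}$, equation (6) becomes
$$m_XU_k=-4\sum_j\bar U_jT_{jk},\qquad T_{jk}=\frac{\Theta''_{jk}(X)}{\sqrt{(1-\mu_j^2)(1-\mu_k^2)}}.$$
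Thus $|m_X|_G^2=32\sum|T_{jk}|^2$. By (5), the skew part of $T$ is obtained by replacing $\Theta$ with $\theta$. Also $1-\mu_j^2\mu_k^2\ge(1-\mu_j^2)(1-\mu_k^2)$. So (1) and (7) give
$$\rho(X,JX)\ge\sigma(X,JX)-2\sum_{j,k}|T_{jk}|^2=\sigma(X,JX)-\tfrac1{16}|m_X|_G^2.$$

*Step 2: $|m_X|_G\le|m_X|$.* The endomorphism $m_X$ anticommutes with $J$. In the basis $\tilde e_j,\tilde f_j$, its $(j,k)$ block therefore has the form $\left(\begin{smallmatrix}a&b\\ b&-a\end{smallmatrix}\right)$. This block contributes $2a^2+2b^2$ to $|m_X|_G^2$. Its contribution to $|m_X|^2$ is
$$a^2\Bigl(\frac{\lambda_j}{\lambda_k}+\frac{\lambda_k}{\lambda_j}\Bigr)+b^2\Bigl(\lambda_j\lambda_k+\frac1{\lambda_j\lambda_k}\Bigr)\ge2a^2+2b^2.$$

*Step 3: $|m_X|_G^2\le C^2G(X,X)$.* Let $L$ be the map $X\mapsto m_X$, with the norm $g$ on its source and $|\cdot|_G$ on its target. Step 2 gives $\|L\|\le C$.

We have $m_{JX}=-Jm_X$, and $J$ is $G$-orthogonal, so $|LJX|_G=|LX|_G$. Since $P^{-1}=-JI$ and $I$ is $g$-orthogonal, it follows that $\|LP^{-1}\|\le C$. Hence
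$$\|LP^{-1/2}\|^2=\|LP^{-1}L^*\|\le C^2,$$
which is the claim. Steps 1 and 3 prove the lemma. ∎

**Lemma 2.** *Put $\tau=\frac13\bigl(7K_--4K_+-5(K_+-K_-)s\bigr)$. For every unit vector $x$,*
$$\sigma(x,Ix)\ge\tfrac13(7K_--4K_+),\qquad \sigma(x,Jx)\ge\tau\,G(x,x).$$

*Proof.* Let $D=K_+-K_-$, and let $u$ be a unit vector orthogonal to $x$ and $Ix$. Compute $\sigma$ in an orthonormal basis $x,Ix,u,Iu,w,Iw$. By (2),
$$\sigma(x,Ix)\ge K_--\tfrac43D,\qquad|\sigma(x,u)|\le\bigl(\tfrac12+\tfrac12+\tfrac23\bigr)D=\tfrac53D.$$
This proves the first assertion.

Write $Px=cx+y$, with $c=G(x,x)$ and $y\perp x$. Let $\lambda=\max\lambda_j$, so that $s=\frac12(\lambda-\lambda^{-1})$. From $(\lambda-P)(P-\lambda^{-1})\ge0$ we get
$$c^2+|y|^2\le(\lambda+\lambda^{-1})c-1\le\tfrac14(\lambda+\lambda^{-1})^2c^2=(1+s^2)c^2.$$
So $|y|\le sc$. Now $Jx=cIx+Iy$ with $Iy\perp Ix$. Therefore
$$\sigma(x,Jx)\ge c\bigl(K_--\tfrac43D-\tfrac53Ds\bigr)=c\tau. \qquad∎$$

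**Proof of Theorem A.** Suppose that $C^2<16\tau$ at every point. By Lemmas 1 and 2, $\rho(X,JX)>0$ for all $X\neq0$. Then $\rho$ is a symplectic form on $S^6$, which contradicts $H^2(S^6;\mathbb R)=0$. This proves the inequality. On the unit sphere, $\tau=1$.

For optimality, take the octonionic structure $J_pY=p\times Y$. Then $(\nabla_XJ)Y$ is the tangential part of $X\times Y$. For unit $X$, this map kills $X$ and $JX$, and is an isometry on their four-dimensional orthogonal complement. So $|\nabla_XJ|=2$. The structure is nearly Kähler, so $\nabla_{JX}J=-J\nabla_XJ$. Hence $|m_X|=4$. ∎

**Proof of the Corollary.** In an orthonormal basis $(e_a)$, put $t_{abc}=g(m_{e_a}e_b,e_c)$. Since $J$ is orthogonal, $t_{abc}$ is skew in $b,c$. Let $q=\sum t_{abc}t_{bca}$. Then
$$|N|^2=\sum(t_{abc}+t_{bca})^2=2|t|^2+2q,\qquad 0\le\sum(t_{abc}+t_{bca}+t_{cab})^2=3|t|^2+6q.$$
So $|N|^2\ge|t|^2$. For the vector $X$ given by Theorem A, $|t|^2\ge|m_X|^2+|m_{JX}|^2\ge32$. ∎

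## 4. Proof of Theorem B

Under condition 2, the result follows at once from Theorem A. Assume condition 1, and suppose that $m\equiv0$. Then $J$ is integrable and $\Theta''=0$. The symmetric and skew parts of $\Theta''$ vanish separately.

The skew part gives $\theta''=0$. By (7), $\rho-\sigma$ is then a semipositive $(1,1)$-form.

The symmetric part gives $\bar\partial\mu=(\mu\kappa-\bar\kappa\mu)''$. Since $\operatorname{tr}\kappa$ is imaginary, the local function $f=\det\mu$ satisfies
$$\bar\partial f=f\alpha,\qquad \alpha=2(\operatorname{tr}\kappa)''. \tag{8}$$

Solutions of (8) have the unique continuation property. Indeed, on a complex line in a holomorphic coordinate ball, one can locally solve $\bar\partial h=\alpha$, and then $e^{-h}f$ is holomorphic on that line. If $f$ vanishes near one point of the ball, it therefore vanishes on every line through that point, and so on the whole ball.

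It follows that the interior of the set $\{\det(J+J^*)=0\}$ is open and closed. By condition 1, this interior is empty.

Where $f\ne0$, equation (8) gives $\bar\partial\alpha=0$. Hence $\rho^{0,2}=-\frac i2\bar\partial\alpha$ vanishes on a dense set, and so everywhere. Thus $\rho$ has type $(1,1)$, and so does $\sigma$.

Consider the $(1,1)$-forms
$$\sigma_t=(1-t)\omega+t\sigma,\qquad0\le t\le1.$$
By Lemma 2 and the pinching hypothesis, $\sigma_t(x,Ix)>0$ for $x\ne0$. So each $\sigma_t$ is nondegenerate. The bilinear forms $\sigma_t(\cdot,J\cdot)$ are therefore symmetric and nondegenerate, and their signature does not depend on $t$. At $t=0$ the form is $G$, which is positive definite.

Hence $\rho(X,JX)\ge\sigma(X,JX)>0$ for $X\ne0$. Again $\rho$ is a symplectic form on $S^6$, a contradiction. ∎

The same proofs give the general inequality of Theorem A, and Theorem B, on any closed connected six-manifold that admits no symplectic form.

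## 5. Proof of Theorem C

The set in question is open. So it suffices to derive a contradiction from the assumption that $[\nabla_XJ,\nabla_{JX}J]=0$ for all $X$ on a nonempty open set.

Put $\Phi_X=\frac12J\nabla_XJ$. These endomorphisms anticommute with $J$, and $[\Phi_X,\Phi_Y]=\frac14[\nabla_XJ,\nabla_YJ]$. By polarization, the assumption becomes
$$[\Phi_U,\Phi_{\bar U'}]=0\qquad\text{for all }U,U'\in T^{1,0}. \tag{9}$$

Let $u_1,u_2,u_3$ be any local frame of $T^{1,0}$, with dual $(1,0)$-forms $\zeta^i$. In this section, define $\gamma$ and $\kappa$ by
$$\nabla\bar u_j=\sum_i\bigl(u_i\gamma^i_j+\bar u_i\bar\kappa^i_j\bigr).$$
Then $\Phi\bar u_j=\sum_iu_i\gamma^i_j$. A change of frame $u\mapsto uh$ replaces $\gamma$ by $h^{-1}\gamma\bar h$. If the entry $\gamma^i_j$ vanishes identically, the structure equation gives
$$\zeta^i\bigl(R(\cdot,\cdot)\bar u_j\bigr)=\sum_k\bigl(\kappa^i_k\wedge\gamma^k_j+\gamma^i_k\wedge\bar\kappa^k_j\bigr). \tag{10}$$

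### 5.1. A normal form

**Lemma 3.** *Assume (9). On some nonempty open subset there is a smooth frame in which $\gamma$ is block upper triangular, with each diagonal block of one of the following fixed kinds:*

* *size 1: a real $1$-form $\eta$;*
* *size 2: $\begin{pmatrix}0&\varphi\\ \psi&0\end{pmatrix}$, where either $\psi=\bar\varphi$, or $\varphi$ has type $(1,0)$ and $\psi$ has type $(0,1)$;*
* *size 3: $\begin{pmatrix}0&0&\varphi^1\\0&0&\varphi^2\\ \psi_1&\psi_2&0\end{pmatrix}$, where each of the pairs $\varphi^1,\varphi^2$ and $\psi_1,\psi_2$ is linearly independent, one pair has type $(1,0)$, and the other has type $(0,1)$.*

*Proof.* First work at a point. Choose a composition series of the real tangent space for the action of $J$ and all the $\Phi_X$. It suffices to treat one composition factor $S$, of real dimension $2d\le6$.

Let $W\subset S_{\mathbb C}$ be a minimal nonzero $\Phi$-invariant complex subspace. By (9), the unital algebras $\mathcal A$ and $\mathcal B$ generated on $W$ by $\Phi(T^{1,0})$ and $\Phi(T^{0,1})$ commute. An irreducible finite-dimensional module over a tensor product of complex algebras is a tensor product of irreducible modules. Together with Burnside's theorem, this gives
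$$W=W_1\otimes W_2,\qquad\mathcal A=\operatorname{End}(W_1)\otimes1,\qquad\mathcal B=1\otimes\operatorname{End}(W_2).$$

Call $(r_1,r_2)=(\dim W_1,\dim W_2)$ the *shape* of $W$. The subspace $JW$ is irreducible of the same shape, while $\bar W$ and $J\bar W$ are irreducible of shape $(r_2,r_1)$. Irreducibility of $S$ gives
$$S_{\mathbb C}=W+JW+\bar W+J\bar W.$$

*Case $r_1\ne r_2$.* The modules $W+JW$ and $\bar W+J\bar W$ have no common constituent. So their sum is direct, and each has dimension $d\le3$. Since $\dim W\ge2$, this forces $JW=W$ and $r_1r_2=d\in\{2,3\}$.

After conjugating, we may assume $r_2=1$. The operators in $\Phi(T^{0,1})$ are then scalars on $W$. They anticommute with $J$, so they vanish on $W$.

Split $W=W^+\oplus W^-$ into the $\pm i$-eigenspaces of $J$. The operators $\Phi_X$ interchange these spaces, and both are nonzero by irreducibility. In a basis adapted to $S^{1,0}=W^+\oplus\overline{W^-}$, the matrix $\gamma$ is block off-diagonal. Its upper block has type $(1,0)$ and its lower block has type $(0,1)$. This settles $d=2$.

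If $d=3$, put the two-dimensional summand first. A linear dependence in one of the pairs would give either a nonzero vector of $W$ killed by all $\Phi_X$, or a line containing all images of the one-dimensional summand. Either produces a proper invariant subspace of $W$, which is impossible.

*Case $r_1=r_2\ge2$.* Counting dimensions gives $r_1=2$ and $S_{\mathbb C}=W$, so $\mathcal B=\bar{\mathcal A}$. Conjugation by $J$ is an involutive automorphism of the matrix algebra $\mathcal A$. It is therefore conjugation by some $j\in\mathcal A$ with $j^2=1$. On $\mathcal B$ it is conjugation by $\bar j$.

Thus $J=t\,j\bar j$ for a scalar $t$. Both $J$ and $j\bar j$ are real operators, so $t$ is real. Then $J^2=t^2\neq-1$, so this case does not occur.

*Case $r_1=r_2=1$.* Here $W=\mathbb Cw$ and $\Phi w=\ell w$ for a complex $1$-form $\ell$. Writing $w=w^++w^-$ by type, we get $\Phi w^\pm=\ell w^\mp$. The vectors $w^+$ and $\overline{w^-}$ span $S^{1,0}$, so $d\le2$.

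If $d=2$, they form a basis in which $\gamma=\left(\begin{smallmatrix}0&\ell\\ \bar\ell&0\end{smallmatrix}\right)$. If $d=1$, then $\gamma$ is a constant multiple of $\ell$. Moreover $\ell(X)^2=|\gamma(X)|^2$ for real $X$, so $\ell$ is real. Multiplying the basis vector by a phase makes $\gamma$ real.

*Smoothness.* Fix a smooth frame, and regard the coefficients of $\gamma$ in the coframe $\zeta^i,\bar\zeta^i$ as a point of a fixed vector space. The condition that $h^{-1}\gamma\bar h$ has a given normal form is semialgebraic in $(\gamma,h)$.

By semialgebraic choice and Nash stratification [BCR], the set of $\gamma$ satisfying (9) is a finite union of smooth embedded submanifolds, on each of which one kind of normal form is achieved by a smooth function $h(\gamma)$. Their preimages are finitely many locally closed sets covering our open set. One of them has nonempty interior, and there $h(\gamma)$ is the required change of frame. ∎

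### 5.2. Constant curvature $c\neq0$

Put $p_j=c\,g(\bar u_j,\cdot)$. The left side of (10) is then $\zeta^i\wedge p_j$. Definiteness of $g$ gives two facts.

* **(F1)** For $n=1,2$, the forms $p_j$ $(j\le n)$ and $\zeta^i$ $(i>n)$, together with their conjugates, are a basis of the complex $1$-forms.
* **(F2)** We have $p_j(u_j)\ne0$, and $p_1',p_2',p_3'$ are linearly independent.

For (F1), note that the $\zeta^i,\bar\zeta^i$ with $i>n$ span the annihilator of $\langle u_j,\bar u_j:j\le n\rangle$, and that $g$ is nondegenerate on this subspace. For (F2), the Hermitian matrix $p_j(u_i)$ is definite.

We now exclude each sequence of block sizes in Lemma 3.

**Sizes $(1,1,1)$.** Let $\eta_1,\eta_2,\eta_3$ be the diagonal entries. Equation (10) gives
$$\zeta^3\wedge p_1=\kappa^3_1\wedge\eta_1+\eta_3\wedge\bar\kappa^3_1.$$
The real part of the right side is $\operatorname{Re}\kappa^3_1\wedge(\eta_1-\eta_3)$, whose square is zero. By (F1), the real part of the left side has nonzero square. This is a contradiction.

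**Sizes $(1,2)$ and $(2,1)$.** Apply (10) to the two entries below the diagonal blocks. In both cases we obtain
$$a\wedge z=\varphi\wedge k+\bar l\wedge\eta,\qquad b\wedge z=\psi\wedge l+\bar k\wedge\eta, \tag{11}$$
with the following notation.

| sizes | $a$ | $b$ | $z$ | $k$ | $l$ |
|---|---|---|---|---|---|
| $(1,2)$ | $\zeta^2$ | $\zeta^3$ | $p_1$ | $\bar\kappa^3_1$ | $\bar\kappa^2_1$ |
| $(2,1)$ | $p_2$ | $p_1$ | $\zeta^3$ | $\kappa^3_1$ | $\kappa^3_2$ |

By (F1), the forms $a,b,z$ and their conjugates are a basis. We work at one point.

Suppose $\eta=0$. Then $0\ne\varphi\in\langle a,z\rangle$ and $0\ne\psi\in\langle b,z\rangle=\langle\zeta^3,p_1\rangle$. This excludes $\psi=\bar\varphi$. Evaluating on $u_1$ and then on $u_3$ shows that $\langle\zeta^3,p_1\rangle$ contains no nonzero $(0,1)$-form. So both alternatives of Lemma 3 fail.

Suppose $\eta\ne0$. Since $\eta$ is real, $\eta\notin\langle a,b,z\rangle$. Wedging (11) with $\eta$ gives equalities of three-dimensional spaces
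$$A:=\langle\eta,a,z\rangle=\langle\eta,\varphi,k\rangle,\qquad B:=\langle\eta,b,z\rangle=\langle\eta,\psi,l\rangle.$$
By (11), $\bar l\wedge\eta\in\Lambda^2A$, so $\bar l\in A$. Likewise $\bar k\in B$.

Thus $A\cap\bar B$ contains the independent forms $\eta$ and $\bar l$, so $\dim(A+\bar B)\le4$. It follows that $\eta\in\langle a,z,\bar b,\bar z\rangle$. As $\eta$ is real, it lies in $E:=\langle z,\bar z\rangle$.

Hence $A=\langle a\rangle\oplus E$ and $B=\langle b\rangle\oplus E$. Since $A\cap\bar B=E$, we get $k,l\in E$. Therefore
$$\varphi=c_1a+\varphi_0,\qquad\psi=c_2b+\psi_0,\qquad c_1c_2\ne0,\quad\varphi_0,\psi_0\in E.$$
This excludes $\psi=\bar\varphi$. So $\varphi$ has type $(1,0)$ and $\psi$ has type $(0,1)$.

For sizes $(2,1)$, we have $\psi(u_1)=c_2\,p_1(u_1)\ne0$, a contradiction.

For sizes $(1,2)$, the $\Lambda^2E$-component of (11) gives $\varphi_0\wedge k=-\bar l\wedge\eta\ne0$. So $\varphi_0=\varphi-c_1\zeta^2$ is a nonzero $(1,0)$-form, and $E=\langle\varphi_0,\bar\varphi_0\rangle$. Then $\psi'\in c_2\zeta^3+\mathbb C\varphi_0$. This is nonzero because $\zeta^3\notin E$, again a contradiction.

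**Size $(3)$.** For $a,b\in\{1,2\}$, put $k_b=\bar\kappa^3_b$ and $l^a=\kappa^a_3$. Equation (10) gives
$$\zeta^a\wedge p_b=l^a\wedge\psi_b+\varphi^a\wedge k_b, \tag{12}$$
$$\zeta^3\wedge p_3=\sum_a\bigl(\bar k_a\wedge\varphi^a+\psi_a\wedge\bar l^a\bigr). \tag{13}$$

Suppose the $\varphi^a$ have type $(1,0)$ and the $\psi_b$ have type $(0,1)$. The $(0,2)$-part of (12) says $(l^a)''\wedge\psi_b=0$ for both $b$, so $(l^a)''=0$. The $(2,0)$-part says $\zeta^a\wedge p_b'=\varphi^a\wedge k_b'$.

The forms $k_1',k_2'$ are independent. Otherwise, by (F2), a nonzero combination of $p_1',p_2'$ would be proportional to both $\zeta^1$ and $\zeta^2$. The $(1,1)$-part of (13) now reads
$$\zeta^3\wedge p_3''=\sum_a\overline{k_a'}\wedge\varphi^a.$$
The left side has square zero and the right side does not, a contradiction.

Suppose the types are reversed. The $(0,2)$-part of (12) gives $k_b''=0$. The $(2,0)$-part gives $\zeta^a\wedge p_b'=(l^a)'\wedge\psi_b$, so $(l^1)'$ and $(l^2)'$ are independent, by the same argument. The $(1,1)$-part of (13) reads
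$$\zeta^3\wedge p_3''=\sum_a\psi_a\wedge\overline{(l^a)'},$$
and squaring gives the same contradiction. This proves Theorem C under assumption 1.

### 5.3. Orthogonal $J$ and quarter-pinched curvature

Now each $\Phi_X$ is skew-adjoint, so $\Phi_U^*=-\Phi_{\bar U}$. By (9), each $\Phi_U$ with $U\in T^{1,0}$ is normal, and so is a polynomial in its adjoint. Applying (9) again shows that all the $\Phi_X$ commute.

In a unitary frame, $\gamma(X)$ is a skew $3\times3$ matrix, that is, the cross product with a vector $v(X)\in\mathbb C^3$. For $v=v(X)$ and $w=v(Y)$, commutation reads
$$\bar wv^T-(v\cdot\bar w)\,\mathrm{Id}=\bar vw^T-(w\cdot\bar v)\,\mathrm{Id}.$$
Taking traces shows that the scalar terms agree. So $\bar wv^T=\bar vw^T$, and $v,w$ are linearly dependent over $\mathbb R$.

On a smaller open set we may therefore write $\gamma=\eta\,\Gamma$. Here $\eta$ is a nowhere zero real $1$-form and $\Gamma$ is a smooth skew matrix of constant rank $0$ or $2$. Choose the unitary frame so that the first column of $\Gamma$ vanishes. For $j=1$, the right side of (10) is then divisible by $\eta$. Hence
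$$R(X,Y,\bar u_1,\bar u_2)=0\qquad\text{for }X,Y\in\ker\eta. \tag{14}$$

Choose an orthonormal basis $x,Jx,y,Jy$ of the real four-space underlying $u_1,u_2$, such that $Jx,y,Jy\in\ker\eta$. The bivector $\bar u_1\wedge\bar u_2$ is a nonzero multiple of
$$(x\wedge y-Jx\wedge Jy)+i\,(x\wedge Jy+Jx\wedge y).$$
Apply (14) to the pairs $(Jx,Jy)$ and $(Jx,y)$. This gives the sectional curvatures
$$K(Jx,Jy)=R(Jx,Jy,x,y),\qquad K(Jx,y)=R(Jx,y,Jy,x).$$
By the first Bianchi identity, their sum is $R(x,Jx,y,Jy)$. So (2) gives $2K_-\le\frac23(K_+-K_-)$, that is, $4K_-\le K_+$. This contradicts assumption 2 and completes the proof of Theorem C. ∎
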